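\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Area of the convex hull of the zeros of higher derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p$ be a complex polynomial of degree $n$, and let $0<c<1$. We show that the largest fraction of the area of the convex hull of the zeros of $p$ that can survive $cn$ differentiations has exact order $(1-c)^{4/3}$, and that it is bounded away from $1$ if and only if $c>1/3$. The previous upper bound, due to Ravichandran, was $4c(1-c)$ for $c\geq 1/2$.
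\end{abstract}

\noindent\textbf{AMS classification:} 30C15, 15A60, 26C10, 52A10

\noindent\textbf{Keywords:} Zeros of polynomials; Gauss--Lucas theorem; Higher derivatives; Numerical range; Principal submatrices

\section{Introduction}
Let $k,n$ be integers with $0\leq k<n$, and let $p$ be a complex polynomial of degree $n$ with zeros $z_1,\ldots,z_n$. The \textit{hull} of $p$ is the polygon
\[K(p):=\textup{conv}\{z_1,\ldots,z_n\},\]
and its area is denoted by $|K(p)|$. The Gauss--Lucas theorem says that $K(p^{(k)})\subseteq K(p)$ (see, e.g., \cite{RS}). How much area must be lost in this inclusion is measured by the function
\[
{\cal A}(c):=\sup\left\{\frac{|K(p^{(k)})|}{|K(p)|}:\ \deg p=n,\ \ cn\leq k<n,\ \ |K(p)|>0\right\},\qquad 0<c<1,
\]
where the supremum runs over all degrees. Estimating ${\cal A}(c)$ is the \textit{quantitative Gauss--Lucas problem}. It can also be read as a problem on matrix compressions. If $p$ is the characteristic polynomial of a normal matrix, then $K(p)$ is the numerical range of that matrix, and $p^{(k)}/k!$ is the sum of the characteristic polynomials of its principal submatrices of size $n-k$.

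Majorization relations between zeros and critical points are well developed (see, e.g., \cite{Per,Mal,Zha}). There are also limit theorems for the zeros of high derivatives in particular families, such as random polynomials with real zeros \cite{HS} and powers of a fixed polynomial \cite{BHS}. The work closest to ours is by Ravichandran \cite{Rav}, who used the barrier method of Marcus, Spielman, and Srivastava to prove that
\begin{equation}\label{rav}
{\cal A}(c)\leq 4c(1-c)\qquad\textup{for } c\geq 1/2.
\end{equation}
Two questions are left open by \cite{Rav}. The first is whether $1-c$ is the true order of ${\cal A}(c)$ as $c\to1$. The second is where the loss of area begins: the polynomials $(z^3-1)^m$ lose none before $n/3$ derivatives are taken, whereas \eqref{rav} gives information only after $n/2$. Our main result answers both questions.

\begin{theorem}\label{main}
If $0<c\leq 1/3$, then ${\cal A}(c)=1$. If $1/3<c<1$, then
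\[
\left(\frac{27}{4}\,c\,(1-c)^2\right)^{2/3}\leq{\cal A}(c)\leq\min\left\{1000\,(1-c)^{4/3},\ 1-10^{-6}(3c-1)^4\right\}.
\]
In particular, $(1-c)^{4/3}\leq {\cal A}(c)\leq 1000\,(1-c)^{4/3}$ for all $0<c<1$, and ${\cal A}(c)<1$ if and only if $c>1/3$.
\end{theorem}

Throughout the paper, $p$ is monic and
\[d:=n-k,\qquad \tau:=\frac dn,\qquad \mu_l:=\frac1n\sum_{j=1}^nz_j^l.\]
The proof of \eqref{rav} compares the zeros with their projections onto lines. The exponent $4/3$ comes from cancellation in the complex moment $\mu_2$, which such projections do not detect. To capture it, let $T\in\C^{d\times d}$ be the weighted shift given by $Te_j=\sqrt{(j+1)/d}\;e_{j+1}$ for $0\leq j\leq d-2$ and $Te_{d-1}=0$. We show that if $p^{(k)}(w)=0$ and $r>0$, then
\begin{equation}\label{Z}
Z(w,r):=\frac{\tau}{r}\,T^*+\sum_{l=1}^{d}\left(\mu_l-\frac{k+1}{n}\,w^l\right)(rT)^{l-1}
\end{equation}
is singular. Hence $0$ lies in the numerical range of $Z(w,r)$, and a suitable choice of $r$ confines $w$ to a thin rectangle.

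\section{Preliminaries}
We first introduce a deformation that moves the zeros onto the real line. Write $z_j=x_j+iy_j$ with $x_j,y_j\in\R$, and define
\[p_\zeta(z):=\prod_{j=1}^n(z-x_j-\zeta y_j),\qquad \zeta\in\C.\]
Then $p_i=p$, and for real $\zeta$ all zeros of $p_\zeta^{(k)}$ are real by Rolle's theorem. Zhang \cite{Zha} used this family to study moments of critical points.

\begin{lemma}\label{schwarz}
Let $R>1$, $M\geq0$, and $\lambda\in\R$. Let $g$ be holomorphic in a neighborhood of the disk $|\zeta|\leq R$ and real on $[-R,R]$. Suppose that
\[\im[g(\zeta)w]\leq\lambda\im\zeta+M\]
whenever $|\zeta|=R$, $\im\zeta\geq0$, and $p_\zeta^{(k)}(w)=0$. Then every zero $w$ of $p^{(k)}$ satisfies
\[\im[g(i)w]\leq\lambda+\frac{4M}{\pi R}.\]
\end{lemma}
\begin{proof}
Define the continuous function
\[u(\zeta):=\max\{\im[g(\zeta)w]:\ p_\zeta^{(k)}(w)=0\}-\lambda\im\zeta.\]
If $C(\zeta)$ is the companion matrix of $p_\zeta^{(k)}$, then the maximum above is the logarithm of the spectral radius of $\exp[-ig(\zeta)C(\zeta)]$. By Vesentini's theorem \cite[Section 6.4]{Ran}, the logarithm of the spectral radius of a holomorphic matrix function is subharmonic. Hence $u$ is subharmonic.

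We have $u=0$ on $[-R,R]$ and $u\leq M$ on the upper semicircle. The harmonic measure of that semicircle in the upper half-disk is $\frac2\pi\arg\frac{R+\zeta}{R-\zeta}$, so the maximum principle gives
\[u(i)\leq\frac{4M}{\pi}\arctan\frac1R\leq\frac{4M}{\pi R}.\qedhere\]
\end{proof}

The following barrier estimate is known \cite{MSS,Rav}. We include a short proof.

\begin{lemma}\label{barrier}
Let $f$ be a real polynomial of degree $n$ whose zeros are all real and less than $b$. Then all zeros of $f^{(k)}$ are less than $b-kf(b)/f'(b)$.
\end{lemma}
\begin{proof}
We may assume $k\geq1$, so that $n\geq2$. Let $a_1,\ldots,a_n$ be the zeros of $f$, and let $a$ be the largest. For $x>a$, put $S_l(x):=\sum_j(x-a_j)^{-l}$ and $\varphi:=f/f'=1/S_1$. Then $0<\varphi(x)<x-a$, and
\[\varphi'=\frac{S_2}{S_1^2}<1,\qquad \varphi''=\frac{2(S_2^2-S_1S_3)}{S_1^3}\leq0,\qquad \frac{f'}{f''}=\frac{\varphi}{1-\varphi'},\]
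where the second inequality is the Cauchy--Schwarz inequality. Suppose $0<h\leq\varphi(b)$. Then $b-h>a$, and concavity gives
\[h\leq\varphi(b)\leq\varphi(b-h)+h\varphi'(b-h).\]
Therefore $b-h$ exceeds all zeros of $f'$, and $h\leq (f'/f'')(b-h)$. The assertion follows by taking $h=\varphi(b)$ and applying this step $k$ times.
\end{proof}

The next result transfers Lemma \ref{barrier} to complex zeros. The comparison behind it is also the starting point for \eqref{rav}; see \cite{Per,Rav}.

\begin{proposition}\label{halfplane}
Let $\ell:\C\to\R$ be a nonconstant real affine function, and let $b>\max_j\ell(z_j)$. Then every zero $w$ of $p^{(k)}$ satisfies
\[\ell(w)\leq b-k\left(\sum_{j=1}^n\frac1{b-\ell(z_j)}\right)^{-1}.\]
\end{proposition}
\begin{proof}
After a complex affine change of variable, $\ell(z)=\im z$. Let $f(t):=\prod_j(t-y_j)$, and let $\lambda$ be the largest zero of $f^{(k)}$. If $\zeta\neq0$ and $p_\zeta^{(k)}(w)=0$, then $w/\zeta$ is a zero of the $k$th derivative of $\prod_j(t-y_j-x_j/\zeta)$. By continuity of zeros, for $|\zeta|=R$ the number $w/\zeta$ lies within $\varepsilon_R$ of a zero of $f^{(k)}$, where $\varepsilon_R\to0$ as $R\to\infty$. Since the zeros of $f^{(k)}$ are real,
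\[\im w\leq\lambda\im\zeta+\varepsilon_RR\]
when $|\zeta|=R$ and $\im\zeta\geq0$. Apply Lemma \ref{schwarz} with $g=1$ and let $R\to\infty$. This shows that all zeros of $p^{(k)}$ have imaginary part at most $\lambda$, and Lemma \ref{barrier} gives the required bound for $\lambda$.
\end{proof}

\begin{corollary}\label{variance}
Let $\ell$ be as in Proposition \ref{halfplane}, and let $L,v>0$. If
\[\sum_{j=1}^n\ell(z_j)=0,\qquad \max_j\ell(z_j)\leq L,\qquad \frac1n\sum_{j=1}^n\ell(z_j)^2\leq v^2,\]
then $\ell(w)\leq\tau L+2v\sqrt\tau$ for every zero $w$ of $p^{(k)}$.
\end{corollary}
\begin{proof}
Let $b>L$. The identity $\frac1{b-x}=\frac1b+\frac{x}{b^2}+\frac{x^2}{b^2(b-x)}$ implies
\[\frac1n\sum_{j=1}^n\frac1{b-\ell(z_j)}\leq\frac1b\left(1+\frac{v^2}{b(b-L)}\right).\]
The reciprocal of the left side is therefore at least $b-v^2/(b-L)$. By Proposition \ref{halfplane},
\[\ell(w)\leq b-(1-\tau)\left(b-\frac{v^2}{b-L}\right)\leq\tau b+\frac{v^2}{b-L}.\]
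Now take $b=L+v/\sqrt\tau$.
\end{proof}

We turn to the matrix \eqref{Z}. It is a finite counterpart of the shift operator models for the $R$-transform in free probability (see \cite{Haa}), although no result from that theory is needed.

\begin{proposition}\label{singular}
If $p^{(k)}(w)=0$ and $r>0$, then $Z(w,r)$ is singular.
\end{proposition}
\begin{proof}
Write $p(z)=\sum_{j=0}^n\pi_jz^{n-j}$, and consider the power series
\[\Phi(t):=(1-wt)^{-k-1}\prod_{j=1}^n(1-z_jt)=(1-wt)^{-k-1}\sum_{j=0}^n\pi_jt^j.\]
The coefficient of $t^d$ in $\Phi$ is
\[\sum_{j=0}^d\pi_j\binom{n-j}{k}w^{d-j}=\frac{p^{(k)}(w)}{k!}=0.\]
Let $\phi$ be the sum of the terms of $\Phi$ of degree less than $d$. Then $\phi(0)=1$. Since the coefficient of $t^d$ vanishes, we have both $\phi\equiv\Phi$ and $\phi'\equiv\Phi'$ modulo $t^d$. Computing the logarithmic derivative of $\Phi$, we obtain
\begin{equation}\label{ode}
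\frac1n\,\phi'+\sum_{l=1}^d\left(\mu_l-\frac{k+1}{n}\,w^l\right)t^{l-1}\phi\equiv0\pmod{t^d}.
\end{equation}
In the space of polynomials of degree less than $d$, choose the basis
\[e_j=\frac{d^{j/2}}{r^j\sqrt{j!}}\,t^j,\qquad 0\leq j\leq d-1.\]
In this basis, multiplication by $t$ modulo $t^d$ has matrix $rT$, and differentiation has matrix $(d/r)T^*$. Thus \eqref{ode} says that the coordinate vector of $\phi$ is in the kernel of $Z(w,r)$.
\end{proof}

\section{Cases for $\sigma$}
The ratio $|K(p^{(k)})|/|K(p)|$ is unchanged by translations, rotations, and dilations. For the bound $1000\,(1-c)^{4/3}$ in Theorem \ref{main}, we work under the following assumptions:
\begin{enumerate}
\item[(A1)] The zeros $z_1,\ldots,z_n$ do not lie on a line, and $\sum_jz_j=0$.
\item[(A2)] The diameter of $K(p)$ is $1$, and it is attained by a horizontal segment.
\item[(A3)] $\tau\leq1/100$.
\end{enumerate}
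Define the \textit{height} $\delta$ and the \textit{horizontal deviation} $\sigma$ of the zeros by
\[\delta:=\max_jy_j-\min_jy_j,\qquad \sigma:=\left(\frac1n\sum_{j=1}^nx_j^2\right)^{1/2}.\]
The segment in (A2) is the common base of two triangles in $K(p)$, possibly degenerate, that lie on opposite sides of it and whose heights add up to $\delta$. Hence
\begin{equation}\label{area}
|K(p)|\geq\delta/2.
\end{equation}
Note that $0\in K(p)$, and that real numbers with mean zero in an interval of length $L$ have mean square at most $L^2/4$. It follows that
\begin{equation}\label{sizes}
|z_j|\leq1,\qquad |y_j|\leq\delta,\qquad \sigma\leq\frac12,\qquad\frac1n\sum_{j=1}^ny_j^2\leq\frac{\delta^2}4.
\end{equation}

\begin{lemma}\label{box}
Let $p$ and $k$ satisfy (A1)--(A3). Then every zero $w$ of $p^{(k)}$ satisfies
\[|\re w|\leq\tau+2\sigma\sqrt\tau\qquad\textup{and}\qquad|\im w|\leq1.1\,\delta\sqrt\tau.\]
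\end{lemma}
\begin{proof}
Apply Corollary \ref{variance} to $\ell=\pm\re$ with $(L,v)=(1,\sigma)$, and to $\ell=\pm\im$ with $(L,v)=(\delta,\delta/2)$. In the second case, use $\tau\leq\sqrt\tau/10$.
\end{proof}

The argument now splits according to the size of $\sigma$.

\medskip
\noindent\textbf{Case 1}: $\sigma\leq8\sqrt\tau$.

\medskip
\noindent\textbf{Case 2}: $8\sqrt\tau<\sigma\leq2\delta$.

\medskip
\noindent\textbf{Case 3}: $\sigma>\max\{8\sqrt\tau,2\delta\}$.

\medskip
In \textbf{Case 1}, the rectangle from Lemma \ref{box} is already small enough.

\begin{proposition}\label{case1}
Let $p$ and $k$ satisfy (A1)--(A3). If $\sigma\leq8\sqrt\tau$, then $|K(p^{(k)})|\leq75\,\tau^{3/2}\delta$.
\end{proposition}
\begin{proof}
By Lemma \ref{box}, $K(p^{(k)})$ lies in a rectangle with sides $34\tau$ and $2.2\,\delta\sqrt\tau$.
\end{proof}

\section{$8\sqrt\tau<\sigma\leq2\delta$: $|K(p^{(k)})|\leq170\,\tau^{4/3}\delta$}
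The main estimate of this section is applied both to $p$ and to its deformations. We therefore state it under a separate set of assumptions, which involve a parameter $s$:
\begin{enumerate}
\item[(B1)] $\sum_jz_j=0$ and $|z_j|\leq1$ for all $j$.
\item[(B2)] $\tau\leq1/100$.
\item[(B3)] $8\sqrt\tau\leq s\leq1$ and $\frac1n\sum_j|z_j|^2\leq s^2$.
\end{enumerate}
Write $\mu_2=|\mu_2|e^{2i\psi}$ with $\psi\in\R$, and let $r$ be the largest positive number for which
\begin{equation}\label{r}
|\mu_2|r^2\leq\tau\qquad\textup{and}\qquad s^2r^3\leq\tau.
\end{equation}
Since $|\mu_2|\leq s^2$, the number $\sqrt\tau/s\leq1/8$ satisfies both inequalities. Moreover, $r^3\leq\tau/s^2\leq1/64$. Thus
\begin{equation}\label{rsize}
\sqrt\tau/s\leq r\leq1/4.
\end{equation}

\begin{proposition}\label{rectangle}
Let $p$, $k$, and $s$ satisfy (B1)--(B3). Then every zero $w$ of $p^{(k)}$ satisfies
\[|w|\leq\frac{4\tau}r\qquad\textup{and}\qquad|\im(e^{-i\psi}w)|\leq\frac\tau r-|\mu_2|r+4s^2r^2.\]
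\end{proposition}
\begin{proof}
By Proposition \ref{singular}, there is a unit vector $x\in\C^d$ with $x^*Z(w,r)x=0$. Since $T^d=0$, the sum in \eqref{Z} can be extended over all $l\geq1$. Put $\alpha:=x^*Tx$ and $\theta:=(k+1)/n$. Then $|\alpha|\leq\|T\|\leq1$ and $1-\tau\leq\theta\leq1$. As $\mu_1=0$, we obtain
\begin{equation}\label{ritz}
\theta(w+E_2)=\frac\tau r\,\overline\alpha+\mu_2r\alpha+E_1,
\end{equation}
where
\[E_1:=\sum_{l\geq3}\mu_lr^{l-1}x^*T^{l-1}x,\qquad E_2:=\sum_{l\geq2}w^lr^{l-1}x^*T^{l-1}x.\]
We have $|\mu_l|\leq s^2$ for $l\geq2$, and $|w|\leq1$ by the Gauss--Lucas theorem. Together with \eqref{rsize}, this gives
\[|E_1|\leq\frac43s^2r^2,\qquad|E_2|\leq\frac{r|w|^2}{1-r|w|}\leq\frac{|w|}3.\]
By \eqref{r}, the right side of \eqref{ritz} has modulus at most $10\tau/(3r)$. Hence $0.99\cdot\frac23|w|\leq10\tau/(3r)$, which implies $r|w|<1/16$. This improves the bound on $E_2$ to
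\[|E_2|\leq\frac{16}{15}r|w|^2\leq\frac{|w|}{15}.\]
Using \eqref{ritz} again, we get $0.99\cdot\frac{14}{15}|w|\leq10\tau/(3r)$, and the first assertion follows.

By the first assertion and \eqref{ritz},
\[
\left|w-\frac\tau r\,\overline\alpha-\mu_2r\alpha\right|\leq|E_1|+\tau|w|+|E_2|\leq\frac43s^2r^2+\frac{22\tau^2}{r}\leq4s^2r^2.
\]
The last step holds because \eqref{rsize} and (B2)--(B3) give $\tau^2/r\leq\tau^{3/2}s\leq\tau/10\leq s^2r^2/10$. Finally, let $\beta:=e^{i\psi}\alpha$. Then
\[\im\left[e^{-i\psi}\left(\frac\tau r\,\overline\alpha+\mu_2r\alpha\right)\right]=\im\left[\frac\tau r\,\overline\beta+|\mu_2|r\beta\right]=-\left(\frac\tau r-|\mu_2|r\right)\im\beta.\]
Since $|\beta|\leq1$ and $|\mu_2|r\leq\tau/r$, the second assertion follows.
\end{proof}

\begin{corollary}\label{line}
Let $p$, $k$, and $s$ satisfy (B1)--(B3). Then all zeros of $p^{(k)}$ lie within distance $5(\tau s)^{2/3}$ of the line $e^{i\psi}\R$, and
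\[|K(p^{(k)})|\leq80(\tau s)^{4/3}.\]
\end{corollary}
\begin{proof}
At least one of the inequalities in \eqref{r} is an equality. If the first is, then $\tau/r-|\mu_2|r=0$. If the second is, then $\tau/r=s^2r^2$. In either case, Proposition \ref{rectangle} gives $|\im(e^{-i\psi}w)|\leq5s^2r^2$. Hence $K(p^{(k)})$ lies in a rectangle with sides $8\tau/r$ and $10s^2r^2$, whose area is $80\tau s^2r$. Both assertions now follow from $r\leq(\tau/s^2)^{1/3}$.
\end{proof}

\begin{proposition}\label{case2}
Let $p$ and $k$ satisfy (A1)--(A3). If $8\sqrt\tau<\sigma\leq2\delta$, then $|K(p^{(k)})|\leq170\,\tau^{4/3}\delta$.
\end{proposition}
\begin{proof}
Let $s:=(\frac1n\sum_j|z_j|^2)^{1/2}$. By \eqref{sizes}, $\sigma\leq s\leq1$, so (B1)--(B3) hold. Moreover, $s^2\leq\sigma^2+\delta^2/4\leq17\delta^2/4$, and so $s^{4/3}\leq s\leq2.1\,\delta$. Apply Corollary \ref{line}.
\end{proof}

\section{$\sigma>\max\{8\sqrt\tau,2\delta\}$: $|K(p^{(k)})|\leq920\,\tau^{3/2}\delta$}
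When $K(p)$ is very thin, the bound in Corollary \ref{line} can be much larger than $|K(p)|$. In this case we apply Proposition \ref{rectangle} to the deformed polynomials $p_\zeta$ and recover the missing factor $\delta$ from Lemma \ref{schwarz}. Define
\[R:=\frac{\sigma}{2\delta}>1,\qquad\mu(\zeta):=\frac1n\sum_{j=1}^n(x_j+\zeta y_j)^2.\]

\begin{lemma}\label{deformed}
Let $p$ and $k$ satisfy (A1)--(A3), and suppose $\sigma>\max\{8\sqrt\tau,2\delta\}$. If $|\zeta|\leq R$, then $\re\mu(\zeta)>0$, and every zero $w$ of $p_\zeta^{(k)}$ satisfies
\[\left|\im\frac{w}{\sqrt{\mu(\zeta)}}\right|\leq\frac{32\tau}{\sigma},\]
where the square root is the principal one.
\end{lemma}
\begin{proof}
By \eqref{sizes}, $|\zeta y_j|\leq\sigma/2\leq1/4$ and $\frac1n\sum_j|\zeta y_j|^2\leq\sigma^2/16$. The Cauchy--Schwarz inequality gives
\[|\mu(\zeta)-\sigma^2|\leq2\sigma\cdot\frac\sigma4+\frac{\sigma^2}{16}=\frac{9}{16}\sigma^2,\]
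and so $\re\mu(\zeta)\geq7\sigma^2/16$.

Consider the polynomial with zeros $\tilde z_j:=\frac45(x_j+\zeta y_j)$. These numbers sum to zero, have modulus at most $1$, and have root mean square at most $\frac45(\sigma+\sigma/4)=\sigma$. Thus (B1)--(B3) hold with $s=\sigma$. The second moment $\tilde\mu_2=\frac{16}{25}\mu(\zeta)$ satisfies $|\tilde\mu_2|\geq\sigma^2/4$. Put $r:=(\tau/|\tilde\mu_2|)^{1/2}$. Then
\[r\leq\frac{2\sqrt\tau}{\sigma}\qquad\textup{and}\qquad\sigma^2r^3\leq\frac{8\tau^{3/2}}{\sigma}<\tau.\]
Hence $r$ is the number defined by \eqref{r} for this polynomial, and $\tau/r-|\tilde\mu_2|r=0$. Applying Proposition \ref{rectangle} to the zero $\tilde w=\frac45w$, we obtain
\[\left|\im\frac{w}{\sqrt{\mu(\zeta)}}\right|=\left|\im\frac{\tilde w}{\sqrt{\tilde\mu_2}}\right|\leq\frac{4\sigma^2r^2}{|\tilde\mu_2|^{1/2}}\leq\frac{32\tau}{\sigma}.\qedhere\]
\end{proof}

\begin{proposition}\label{case3}
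Let $p$ and $k$ satisfy (A1)--(A3). If $\sigma>\max\{8\sqrt\tau,2\delta\}$, then $|K(p^{(k)})|\leq920\,\tau^{3/2}\delta$.
\end{proposition}
\begin{proof}
By Lemma \ref{deformed}, the two functions $g=\pm1/\sqrt\mu$ satisfy the hypotheses of Lemma \ref{schwarz} with $\lambda=0$ and $M=32\tau/\sigma$. Therefore every zero $w$ of $p^{(k)}$ satisfies
\[\left|\im\frac{w}{\sqrt{\mu(i)}}\right|\leq\frac4{\pi R}\cdot\frac{32\tau}\sigma=\frac{256}{\pi}\cdot\frac{\tau\delta}{\sigma^2}.\]
Since $|\mu(i)|\leq\sigma^2+\delta^2/4\leq17\sigma^2/16$, the distance from $w$ to the line $\sqrt{\mu(i)}\,\R$ is at most $85\tau\delta/\sigma$. On the other hand, Lemma \ref{box} gives
\[|w|\leq\tau+2\sigma\sqrt\tau+1.1\,\delta\sqrt\tau\leq\left(\frac18+2+0.55\right)\sigma\sqrt\tau\leq2.7\,\sigma\sqrt\tau.\]
Thus $K(p^{(k)})$ lies in a rectangle with sides $5.4\,\sigma\sqrt\tau$ and $170\,\tau\delta/\sigma$.
\end{proof}

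\section{$k>n/3$: $|K(p^{(k)})|\leq[1-10^{-6}(3k/n-1)^4]\,|K(p)|$}
The threshold $1/3$ appears because, after a real affine change of coordinates, every planar convex body has three disjoint caps of a fixed depth.

\begin{lemma}\label{caps}
Suppose $|K(p)|>0$. Then there is a nonconstant real affine function $\ell$ such that $-2\leq\ell\leq0$ on $K(p)$, $\ell$ vanishes at some point of $K(p)$, and $\ell(z_j)>-1/20$ for at most $n/3$ indices $j$.
\end{lemma}
\begin{proof}
Let $F$ be an invertible real affine map of $\C$ that takes the ellipse of least area containing $K(p)$ onto the closed unit disk. By John's theorem \cite{John}, written in complex notation, there are finitely many points $u_l\in F(K(p))$ on the unit circle and weights $\theta_l>0$ such that
\[\sum_l\theta_lu_l=\sum_l\theta_lu_l^2=0.\]

We claim that every closed arc of $120^\circ$ contains some $u_l$. After a rotation, the arc is $\{u:|u|=1,\ \re u\geq1/2\}$. Observe that
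\[\sum_l\theta_l(2\re u_l-1)(1+\re u_l)=\sum_l\theta_l\re(u_l+u_l^2)=0.\]
If the arc contained no $u_l$, then every term on the left would be nonpositive, and hence zero. This would force $u_l=-1$ for all $l$, a contradiction.

Rotate so that one of the points is $v_1=1$. By the claim, we can choose points $v_2$ and $v_3$ among the $u_l$ with arguments in $[40^\circ,160^\circ]$ and $[200^\circ,320^\circ]$, respectively. The angle between any two of $v_1,v_2,v_3$ is at least $40^\circ$. Since $\cos20^\circ<19/20$, the three caps
\[\{z:\ |z|\leq1,\ \re(\overline{v_l}z)>19/20\},\qquad l=1,2,3,\]
are disjoint. One of them contains $F(z_j)$ for at most $n/3$ indices $j$. For that cap, take $\ell(z):=\re[\overline{v_l}F(z)]-1$.
\end{proof}

\begin{proposition}\label{threshold}
Suppose $|K(p)|>0$ and $\varepsilon:=3k/n-1>0$. Then
\[|K(p^{(k)})|\leq(1-10^{-6}\varepsilon^4)\,|K(p)|.\]
\end{proposition}
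\begin{proof}
Let $\ell$ be as in Lemma \ref{caps}. For $b>0$,
\[\sum_{j=1}^n\frac1{b-\ell(z_j)}\leq\frac{n}{3b}+\frac{2n}{3(b+1/20)}\leq\frac{n(1+40b)}{3b}.\]
Take $b=\varepsilon/80$, and note that $\varepsilon<2$. By Proposition \ref{halfplane}, every $w\in K(p^{(k)})$ satisfies
\[\ell(w)\leq b-\frac{(1+\varepsilon)b}{1+40b}=-\frac{\varepsilon^2}{80(2+\varepsilon)}<-\frac{\varepsilon^2}{320}.\]
Shrink $K(p)$ by the factor $\varepsilon^2/640$ towards a point of $K(p)$ at which $\ell$ vanishes. The resulting set lies in $K(p)$, and $\ell\geq-\varepsilon^2/320$ on it, so it is disjoint from $K(p^{(k)})$. Its area is $\varepsilon^4|K(p)|/640^2$, which proves the assertion.
\end{proof}

\section{$p(z)=(z^3-1)^m$: ${\cal A}(c)\geq[27c(1-c)^2/4]^{2/3}$}
The limiting equation \eqref{limit} below is a special case of the equations studied in \cite{BHS}. We derive it directly.

\begin{proposition}\label{lower}
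Let $0<c<1$ and $\rho:=[27c(1-c)^2/4]^{1/3}$. Then ${\cal A}(c)\geq\rho^2$.
\end{proposition}
\begin{proof}
Let $p(z)=(z^3-1)^m$, $n=3m$, $k=\lceil cn\rceil$, and $q_m:=p^{(k)}$, where $m$ is so large that $k<n$. Let $\rho_m$ be the largest modulus of a zero of $q_m$. The zeros of $q_m$ are invariant under rotation by $120^\circ$, so $K(q_m)$ contains an equilateral triangle of circumradius $\rho_m$. Hence ${\cal A}(c)\geq\rho_m^2$, and it suffices to prove that $\liminf\rho_m\geq\rho$.

Suppose instead that $\rho_m\leq\rho'<\rho$ along a subsequence. The functions $G_m:=q_m'/(nq_m)$ satisfy $|G_m(z)|\leq1/(|z|-\rho')$ for $|z|>\rho'$. By Montel's theorem, a further subsequence converges locally uniformly on this domain to a holomorphic function $G$. For real $x>\rho'$, the number $G_m(x)$ is real, and each zero $w$ of $q_m$ satisfies $\re\frac1{x-w}\geq\frac1{2x}$. Thus
\begin{equation}\label{positive}
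G(x)\geq\frac{1-c}{2x}>0\qquad\textup{for }x>\rho'.
\end{equation}

Put $N:=k+2$. Differentiating the identity $(z^3-1)p'=nz^2p$ exactly $N$ times gives
\begin{align*}
&(z^3-1)q_m'''+3Nz^2q_m''+3N(N-1)zq_m'+N(N-1)(N-2)q_m\\
&\qquad=n\left[z^2q_m''+2Nzq_m'+N(N-1)q_m\right].
\end{align*}
The functions $H_l:=q_m^{(l)}/(n^lq_m)$ satisfy $H_{l+1}=G_mH_l+H_l'/n$, so $H_l\to G^l$ locally uniformly for each fixed $l$. Dividing the equation above by $n^3q_m$ and using $N/n\to c$, we obtain
\begin{equation}\label{limit}
(zG+c)^3-G^3=(zG+c)^2.
\end{equation}

Fix $x\in(\rho',\rho)$, and let $t:=x+c/G(x)$. Then $t>0$ by \eqref{positive}, and \eqref{limit} becomes $1/G(x)=t-t^{-2}$. By the arithmetic-geometric mean inequality,
\[x=t-c(t-t^{-2})=\frac{(1-c)t}{2}+\frac{(1-c)t}{2}+\frac c{t^2}\geq3\left(\frac{c(1-c)^2}{4}\right)^{1/3}=\rho,\]
a contradiction.
\end{proof}

\section{Proof of the main result}

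\begin{proof}[Proof of Theorem \ref{main}]
The function ${\cal A}$ is nonincreasing, and ${\cal A}\leq1$ by the Gauss--Lucas theorem. Proposition \ref{lower} gives the stated lower bound, and also ${\cal A}(1/3)\geq1$. Hence ${\cal A}(c)=1$ for $c\leq1/3$. For $c>1/3$, Proposition \ref{threshold} gives ${\cal A}(c)\leq1-10^{-6}(3c-1)^4$.

Since $\tau\leq1-c$ whenever $k\geq cn$, it remains to prove that
\begin{equation}\label{goal}
|K(p^{(k)})|\leq1000\,\tau^{4/3}|K(p)|
\end{equation}
when $|K(p)|>0$. If $\tau>1/100$, then $1000\,\tau^{4/3}>1$, and \eqref{goal} follows from the Gauss--Lucas theorem. Otherwise we may assume (A1)--(A3), and one of the cases of Section 3 occurs.

\medskip
\noindent\textbf{Case 1}: $\sigma\leq8\sqrt\tau$. Proposition \ref{case1} gives $|K(p^{(k)})|\leq75\,\tau^{3/2}\delta$.

\medskip
\noindent\textbf{Case 2}: $8\sqrt\tau<\sigma\leq2\delta$. Proposition \ref{case2} gives $|K(p^{(k)})|\leq170\,\tau^{4/3}\delta$.

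\medskip
\noindent\textbf{Case 3}: $\sigma>\max\{8\sqrt\tau,2\delta\}$. Proposition \ref{case3} gives $|K(p^{(k)})|\leq920\,\tau^{3/2}\delta$.

\medskip
By (A3), $\tau^{1/6}<1/2$. Hence $|K(p^{(k)})|\leq460\,\tau^{4/3}\delta$ in all three cases, and \eqref{goal} follows from \eqref{area}.
\end{proof}

\section{Concluding remarks}
We have found the order of ${\cal A}(c)$ and the exact value of $c$ at which it begins to decrease. In matrix terms, if $A\in\C^{n\times n}$ is normal, then the zeros of the average characteristic polynomial of its $d$-by-$d$ principal submatrices span a polygon whose area is at most $1000\,(d/n)^{4/3}$ times that of the numerical range of $A$. The exponent cannot be increased. We have not tried to optimize the constants.

The exact value of ${\cal A}(c)$ for $c>1/3$ is not determined here. We conjecture that the lower bound in Theorem \ref{main} is an equality, so that the polynomials $(z^3-1)^m$ are asymptotically extremal. A first step would be to find the order of $1-{\cal A}(c)$ as $c$ decreases to $1/3$. Theorem \ref{main} places it between constant multiples of $(3c-1)^4$ and $(3c-1)^2$, and the conjecture predicts the latter.

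\begin{thebibliography}{99}

\bibitem{RS} Rahman QI, Schmeisser G. Analytic theory of polynomials. Oxford: Oxford University Press; 2002.

\bibitem{Per} Pereira R. Differentiators and the geometry of polynomials. J Math Anal Appl. 2003;285:336--348.

\bibitem{Mal} Malamud SM. Inverse spectral problem for normal matrices and the Gauss--Lucas theorem. Trans Amer Math Soc. 2005;357:4043--4064.

\bibitem{Zha} Zhang T. Kushel--Tyaglov's problem, sharp Schoenberg-type inequalities and majorization relations between zeros and critical points. 2026. arXiv:2611.31058.

\bibitem{HS} Hoskins JG, Steinerberger S. A semicircle law for derivatives of random polynomials. Int Math Res Not IMRN. 2022;2022(13):9784--9809.

\bibitem{BHS} B{\o}gvad R, H\"agg C, Shapiro B. Rodrigues' descendants of a polynomial and Boutroux curves. Constr Approx. 2024;59:737--798.

\bibitem{Rav} Ravichandran M. Principal submatrices, restricted invertibility, and a quantitative Gauss--Lucas theorem. Int Math Res Not IMRN. 2020;2020(15):4809--4832.

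\bibitem{Ran} Ransford T. Potential theory in the complex plane. Cambridge: Cambridge University Press; 1995.

\bibitem{MSS} Marcus AW, Spielman DA, Srivastava N. Finite free convolutions of polynomials. Probab Theory Related Fields. 2022;182:807--848.

\bibitem{Haa} Haagerup U. On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables. In: Free probability theory. Fields Inst Commun, Vol.~12. Providence (RI): American Mathematical Society; 1997. p.~127--148.

\bibitem{John} John F. Extremum problems with inequalities as subsidiary conditions. In: Studies and essays presented to R.~Courant on his 60th birthday. New York: Interscience; 1948. p.~187--204.

\end{thebibliography}
\end{document}
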